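\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mod}{\mathsf{Mod}_{A,f}^{\varphi}}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\HTT}{\mathrm{HT}'}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Bp}{B_{dR}^{+}}
\newcommand{\eqd}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title{Breuil-Kisin-Fargues modules without the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Fargues's classification of finite free
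Breuil-Kisin-Fargues modules, and use it to compute their Harder-Narasimhan
polygons.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

A complex torus is described by a lattice and a subspace of its
complexification. Over a complete algebraically closed extension $C$ of
$\mathbb{Q}_p$, Scholze and Weinstein \cite{SW13} found a similar description
of $p$-divisible groups over $\cO_C$. Fargues's theorem extends it to all
finite free Breuil-Kisin-Fargues modules (BKF-modules for short), which occur
in the cohomology theory of Bhatt, Morrow and Scholze \cite{BMS}. Such a
module amounts to a finite free $\mathbb{Z}_p$-module $T$ with a
$\Bp$-lattice $\Xi$ in $T\otimes B_{dR}$.

This statement goes back to \cite{Fa15}. Full faithfulness is elementary
\cite[4.29]{BMS}, and the difficulty is to build a module from $(T,\Xi)$. This
is done in \cite[14.1.1]{SW20}, and by Cornut and Peche Irissarry in
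\cite[\S 3.4]{CP}, where $\mathbb{Q}_p$ is replaced by a finite extension $E$.
Both texts first construct a vector bundle on part of the adic spectrum of
$A_{\mathrm{inf}}$. They extend it across the missing analytic point by the
classification of vector bundles on the Fargues-Fontaine curve \cite{FF}, and
algebraize it by a theorem of Kedlaya \cite{Ke}. We know of no earlier proof
which avoids these two results. For a version in families see \cite{GIZ}, and
for an analogue in equal characteristic see \cite{CH}.

In this paper we use neither the curve nor any adic space, Robba ring or
crystalline period ring. Besides the basic properties of $A_{\mathrm{inf}}$ and
$\Bp$, the proof relies on three classical theorems: that of Lang, that of
Dieudonn\'e and Manin, and faithfully flat descent.

\subsection{Overview}

Section~\ref{sec:BKF} describes BKF-modules by matrices. In
section~\ref{sub:functor}, we see that the module attached to $(T,\Xi)$ has to
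be cut out by the conditions $\varphi^i(x)\in\Xi$ for $i\geq0$. It is
constructed in section~\ref{sub:construction}, in three steps.
\begin{enumerate}
\item The first $n$ conditions cut out a free module $N_n$. It is stable under
Frobenius up to a factor whose absolute value tends to $1$ as $n$ grows.
\item In an ultrapower of $C^\flat$ these factors become a unit. The $N_n$
therefore assemble into a BKF-module over the ultrapower.
\item The descent datum of this module reduces to an isomorphism of
isocrystals, which is constant by the theorem of Dieudonn\'e and Manin. This
makes the descent datum integral, and flat descent applies.
\end{enumerate}
Section~\ref{sub:type} is an application and plays no role in the proof.

\subsection{Results}

We prove the theorem of \cite[\S 3.3.4]{CP} as it is stated there: for every
$E$ and $C$, the $\otimes$-functors
\[
\HTT:\Mod\rightarrow\HT_{\cO_E}^{B_{dR}}\quad\mbox{and}\quad
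\HTT:\Mod\otimes E\rightarrow\HT_{E}^{B_{dR}}
\]
are equivalences (theorem~\ref{thm:main}). In \cite[\S 3.5.6]{CP}, this theorem
serves to compare the renormalized Harder-Narasimhan polygon $t_{F,\infty}(M)$
of a BKF-module with the polygon of its Hodge-Tate module. Each of the two
inequalities is obtained there under an additional hypothesis, and equality is
left open. We show that equality always holds (proposition~\ref{prop:type}).
This was known for $p$-divisible groups \cite{Fa19}, and there is an analogue
for Breuil-Kisin modules in \cite{Pe}.

\subsection{Credits}

The closest earlier argument is the proof of \cite[Theorem B]{SW13}, which
concerns the minuscule case. It also solves the problem over a large field
first, a spherically complete one, and then descends, by means of
Rapoport-Zink spaces. We borrow this plan, but carry out both halves
differently. Everything from lemma~\ref{lem:integral} to
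proposition~\ref{prop:formula} is a rewriting of \cite[3.23, 4.26, 4.29]{BMS}.
Imposing lattice conditions along a Frobenius orbit is a device of Berger
\cite{Be} and Kisin \cite{Ki}. Products and ultraproducts of valuation rings
are familiar from the $v$-topology, see for instance \cite{GIZ}. The constancy
of morphisms between constant isocrystals is well known, compare
\cite[\S 3]{RR}. What we believe to be new is the argument of
\ref{sub:limit}--\ref{sub:descent}, and that of section~\ref{sub:type}.

\subsection{Notations}

\subsubsection{Witt vectors}

Let $E$ be a finite extension of $\mathbb{Q}_p$, with uniformizer $\pi$ and
residue field $\FF_q$. For a perfect $\FF_q$-algebra $R$, we write $W(R)$ for
the ring of $\cO_E$-Witt vectors, $\varphi$ for its $q$-Frobenius, and
$W_\ell(R)=W(R)/\pi^\ell$. Every $x\in W(R)$ is uniquely a sum
$\sum_{i\geq0}[x_i]\pi^i$. We call the $x_i\in R$ the \emph{digits} of $x$ and
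set $\bar x=x_0$; thus $x$ is a unit if and only if $\bar x$ is. If
$R_0\subset R$ is a perfect subalgebra, $W(R_0)$ consists of the elements with
digits in $R_0$. In particular,
\begin{equation}\label{eq:sat}
W(R_0)[\tfrac1\pi]\cap W(R)=W(R_0).
\end{equation}

\subsubsection{Three classical theorems}

Let $k$ be an algebraically closed field over $\FF_q$.
\begin{itemize}
\item[(L)] (Lang, see \cite[A.1.2.6]{Fo}) If $D$ is a finitely generated
$W(k)$-module with a $\varphi$-semilinear bijection $\varphi$, then
$D^{\varphi=1}$ is finitely generated over $\cO_E$ and
$D=D^{\varphi=1}\otimes_{\cO_E}W(k)$.
\item[(DM)] (Dieudonn\'e-Manin, see \cite{Ma} and \cite[\S 3]{Ko}) For
$G\in\GL_r(W(k)[\frac1\pi])$, there are $H\in\GL_r(W(k)[\frac1\pi])$,
$b\in\GL_r(E)$ and $s\geq1$ such that $G\varphi(H)=Hb$ and $b^s$ is diagonal,
with powers of $\pi$ on the diagonal.
\item[(FD)] (Flat descent, see \cite[VIII]{SGA1}) Let $R\rightarrow R'$ be
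faithfully flat with $R$ local. Then $R$ is the equalizer of
$p_1,p_2:R'\rightarrow R'\otimes_RR'$. Any $\Gamma\in\GL_r(R'\otimes_RR')$ with
$\Gamma_{13}=\Gamma_{12}\Gamma_{23}$ over $R'\otimes_RR'\otimes_RR'$ equals
$p_1(u)^{-1}p_2(u)$ for some $u\in\GL_r(R')$.
\end{itemize}

\subsubsection{Ultrapowers}\label{sub:ultra}

Fix a non-principal ultrafilter $\mathcal{U}$ on $\mathbb{N}$. For a field $K$
with a non-archimedean absolute value, let $K^\ast$ be the ring of bounded
sequences $(x_n)$ in $K$ modulo those with $\lim_{\mathcal{U}}|x_n|=0$. This is
a field with absolute value $\lim_{\mathcal{U}}|x_n|$, in which the constant
sequences form a copy of $K$. If $K$ is algebraically closed, so is $K^\ast$,
because monic polynomials with bounded coefficients have bounded roots.

Let $F$ be an algebraically closed field over $\FF_q$, complete for a
non-trivial absolute value. Set $F'=F^\ast$ and $F''=(F')^\ast$. We denote the
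valuation rings of $F,F',F''$ by $\cO,\cO',\cO''$ and their residue fields by
$\FF,\FF',\FF''$. There are two isometric $F$-embeddings
\[
i_1,i_2:F'\rightarrow F''.
\]
If $x\in F'$ is the class of a sequence $(x_n)$ in $F$, then $i_1(x)$ is the
class of $(x,x,\ldots)$, while $i_2(x)$ is the class of $(x_n)$ viewed as a
sequence in $F'$. The local homomorphism $\cO\rightarrow\cO'$ is faithfully
flat, since $\cO'$ is torsion-free. We thus have an inclusion of perfect rings
and a homomorphism
\[
S\eqd\cO'\otimes_{\cO}\cO'\ \subset\ F'\otimes_FF'
\stackrel{\iota}{\longrightarrow}F'',\qquad\iota(a\otimes b)=i_1(a)i_2(b).
\]

\begin{lem}\label{lem:small}
If $x\in F'\otimes_FF'$ and $|\iota(x)|<1$, then $x\in S$.
\end{lem}

\begin{proof}
Choose $c\in F$ with $|\iota(x)|<|c|<1$, and an $F$-subspace $D\subset F'$ of
finite dimension $s\geq1$ with $x\in D\otimes F'$. We select a basis of $D$ as
in Auerbach's lemma. Since $F$ is complete, all norms on $D$ are equivalent, so
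the absolute value of a fixed determinant form has a finite supremum $\delta>0$
on $(D\cap\cO')^s$. Take $a_1,\ldots,a_s\in D\cap\cO'$ with
$|\det(a_1,\ldots,a_s)|\geq|c|\delta$. Cramer's rule gives
\[
D\cap c\cO'\subset\cO a_1\oplus\cdots\oplus\cO a_s.
\]
Write $x=\sum a_j\otimes b_j$ and represent $b_j$ by a sequence $(b_{j,n})_n$ in
$F$. Then $\iota(x)$ is the class of $(\sum_ja_jb_{j,n})_n$. For
$\mathcal{U}$-almost all $n$, this sum therefore lies in $D\cap c\cO'$, and so
all $b_{j,n}$ lie in $\cO$. Hence $b_j\in\cO'$ and $x\in S$.
\end{proof}

\section{Breuil-Kisin-Fargues Modules}\label{sec:BKF}

\subsection{The rings}

\subsubsection{}

Let $C$ be a complete algebraically closed extension of $E$. Its tilt
$F=C^\flat$ is a field as in \ref{sub:ultra}, and we set $A=W(\cO)$. Recall
from \cite{FF} that there is a surjection $\theta:A\rightarrow\cO_C$ with
$|\theta([x])|=|x|$, whose kernel is generated by $\xi=\pi-[\varpi]$ for any
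$\varpi\in\cO$ with $\theta([\varpi])=\pi$. The $\xi$-adic completion $\Bp$ of
$A[\frac1\pi]$ is a discrete valuation ring containing $A$, with uniformizer
$\xi$, residue field $C$ and fraction field $B_{dR}$. Thus
$A\cap\xi\Bp=\xi A$. The field $\Frac(A)$, on which $\varphi$ acts, lies in
both $B_{dR}$ and $W(F)[\frac1\pi]$. We set $\xi'=\varphi(\xi)$, a unit of
$W(F)$.

\begin{lem}\label{lem:integral}
Let $G\in\Mat_r(A)$ and $x\in W(F)^r$. If $\varphi(x)-Gx\in A^r$, then
$x\in A^r$.
\end{lem}

\begin{proof}
The sup norm of $\bar x$ satisfies $\|\bar x\|^q\leq\max(\|\bar x\|,1)$, so
$\bar x\in\cO^r$. Write $x=y+\pi x'$ with $y\in A^r$. By \eqref{eq:sat}, $x'$
satisfies the hypothesis again, and we iterate.
\end{proof}

\subsubsection{}\label{sub:mu}

By (L), applied to $\xi'^{-1}\varphi$ on $W(F)$, there is a $\mu\in W(F)^\times$
with $\varphi(\mu)=\xi'\mu$. It lies in $A$ by lemma~\ref{lem:integral}. For
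$n\in\mathbb{Z}$, set $\xi_n=\varphi^{-n}(\xi)$ and $\mu_n=\varphi^{-n}(\mu)$.
Then
\begin{equation}\label{eq:mu}
\mu_n=\xi_n\mu_{n+1}\qquad\mbox{and}\qquad
\lim_{n\rightarrow+\infty}|\bar\xi_n|=\lim_{n\rightarrow+\infty}|\bar\mu_n|=1.
\end{equation}
For $n\neq0$ we have $\theta(\xi_n)\neq0$, as $|\varpi|^{q^{-n}}\neq|\pi|$. The
$\xi_n$ are therefore pairwise non-associate prime elements of $A$, and none of
them divides $\pi$. For $n\gg0$, $\xi$ does not divide $\mu_n$ since
$|\bar\mu_n|>|\varpi|$, so it does not divide
$\mu_1=\xi_1\cdots\xi_{n-1}\mu_n$. To sum up, \emph{$\mu_1$ and the $\xi_n$ with
$n\neq0$ are units of $\Bp$, while $\xi$ divides $\mu_n$ for $n\leq0$.}

\begin{lem}\label{lem:poles}
If $a\in A[\frac1\mu]$ and $\varphi^n(a)\in\Bp$ for all $n\geq0$, then $a\in A$.
\end{lem}

\begin{proof}
The ideal $I=\bigcap_{n\geq0}\xi_nA$ contains $\mu$. Any $b\in I$ is divisible
by $\xi_0\cdots\xi_{n-1}=\mu/\mu_n$ for every $n$, so $|\bar b|\leq|\bar\mu|$ by
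\eqref{eq:mu}. Thus $b=\mu c+\pi b'$ with $c,b'\in A$, and $b'\in I$ because no
$\xi_n$ divides $\pi$. Iterating, we get $I=\mu A$.

Suppose now that $b=\mu^ea\in A$ with $e\geq1$. Then
$\varphi^n(b)\in A\cap\xi\Bp=\xi A$ for all $n\geq0$. So $b\in I$ and
$\mu^{e-1}a\in A$. We conclude by induction on $e$.
\end{proof}

\subsection{The category of $\varphi$-$A$-modules}\label{sub:matrices}

Let $\Mod$ be the $\otimes$-category of finite free $A$-modules $M$ with an
$A[\frac1{\xi'}]$-linear isomorphism
$\varphi_M:(\varphi^\ast M)[\frac1{\xi'}]\rightarrow M[\frac1{\xi'}]$. These are
our BKF-modules. By (L), the $\cO_E$-module
\[
T\eqd(M\otimes_AW(F))^{\varphi_M=1}
\]
is free of rank $r=\rank M$, and $M\otimes_AW(F)=T\otimes_{\cO_E}W(F)$. We view
$M$ inside the latter module, so that $\varphi_M$ is induced by
$\varphi=1\otimes\varphi$. In a basis of $T$,
\begin{equation}\label{eq:matrix}
M=gA^r\quad\mbox{with}\quad g\in\GL_r(W(F))\quad\mbox{and}\quad
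G\eqd g^{-1}\varphi(g)\in\GL_r(A[\tfrac1{\xi'}]).
\end{equation}
Conversely, every such $g$ defines a BKF-module with $T=\cO_E^r$.

\begin{prop}\label{prop:mero}
We have $g\in\GL_r(A[\frac1\mu])$, that is,
$M[\frac1\mu]=T\otimes A[\frac1\mu]$.
\end{prop}

\begin{proof}
Choose $h$ with $\xi'^hG^{\pm1}\in\Mat_r(A)$. Then
\[
\varphi(\mu^hg)=(\mu^hg)(\xi'^hG)\quad\mbox{and}\quad
\varphi(\mu^hg^{-1})=(\xi'^hG^{-1})(\mu^hg^{-1}).
\]
Apply lemma~\ref{lem:integral} to the rows of $\mu^hg$ and to the columns of
$\mu^hg^{-1}$.
\end{proof}

\section{The equivalence of Fargues}

\subsection{Hodge-Tate modules}\label{sub:functor}

\subsubsection{}

An object of $\HT_{\cO_E}^{B_{dR}}$ is a finite free $\cO_E$-module $T$ with a
$\Bp$-lattice $\Xi\subset T\otimes B_{dR}$. A morphism is an $\cO_E$-linear map
which sends the first lattice into the second. Using $E$-vector spaces instead,
we obtain $\HT_E^{B_{dR}}$. By (L) and proposition~\ref{prop:mero}, there is a
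$\otimes$-functor
\[
\HTT:\Mod\rightarrow\HT_{\cO_E}^{B_{dR}},\qquad
M\mapsto(T,\Xi)\quad\mbox{with}\quad\Xi\eqd M\otimes_A\Bp.
\]
For $a\in\mathbb{Z}$, $\mu^aM$ is again a BKF-module, with image $(T,\xi^a\Xi)$.

\begin{rem}
This is the functor of \cite[\S 3.3]{CP}. It depends only on the equality
$M\otimes\Frac(A)=T\otimes\Frac(A)$, and not on the choice of $\mu$. For
$E=\mathbb{Q}_p$, lemma~\ref{lem:integral} shows that $\mu$ is the usual element
$[\epsilon]-1$ up to a unit of $A$.
\end{rem}

\begin{prop}\label{prop:formula}
For every $n\geq0$, $\varphi^n(M)$ spans $\Xi$ over $\Bp$. Moreover,
\[
M=\left\{x\in T\otimes A[\tfrac1\mu]:\varphi^n(x)\in\Xi\mbox{ for all }
n\geq0\right\},
\]
and the functor $\HTT$ is fully faithful.
\end{prop}

\begin{proof}
We have $\varphi^n(g)=g\,G\,\varphi(G)\cdots\varphi^{n-1}(G)$. For $i\geq0$,
$\varphi^i(G)$ is invertible over $A[1/\xi_{-i-1}]\subset\Bp$. So the columns of
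$\varphi^n(g)$ form a basis of $\Xi$. Write $x=ga$ with $a\in A[\frac1\mu]^r$.
Then $\varphi^n(x)\in\Xi$ means $\varphi^n(a)\in(\Bp)^r$, and the formula
follows from lemma~\ref{lem:poles}.

The functor is faithful because $M\subset T\otimes W(F)$. If $f$ is a morphism
from $\HTT(M_1)$ to $\HTT(M_2)$, then $f\otimes1$ commutes with $\varphi$, and
it maps $M_1$ into $M_2$ by the formula. So the functor is full.
\end{proof}

\subsubsection{The theorem}

\begin{thm}[Fargues, Scholze]\label{thm:main}
Both $\HTT:\Mod\rightarrow\HT_{\cO_E}^{B_{dR}}$ and the induced functor
$\Mod\otimes E\rightarrow\HT_E^{B_{dR}}$ are equivalences of
$\otimes$-categories.
\end{thm}

\subsection{The algebraic construction}\label{sub:construction}

Fix a pair $(T,\Xi)$ with $T=\cO_E^r$. We look for a BKF-module with this
image. Twisting by a power of $\mu$, we may assume that for some $h\geq0$,
\[
\xi^h(\Bp)^r\subset\Xi\subset(\Bp)^r.
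\]

\subsubsection{Finitely many conditions}

For $n\geq0$, consider the $A$-module
\[
N_n\eqd\left\{x\in A^r:\varphi^i(x)\in\Xi\mbox{ for }0\leq i<n\right\}.
\]

\begin{lem}\label{lem:approx}
Each $N_n$ is free of rank $r$, $N_1$ spans $\Xi$ over $\Bp$, and
\begin{gather}
\mu_n^hN_n\subset N_m\subset N_n\quad\mbox{for all }m\geq n,\label{eq:cauchy}\\
\xi_{n-1}^h\,\varphi(N_n)\subset N_n\quad\mbox{and}\quad
\xi'^hN_n\subset\varphi(N_n).\label{eq:frob}
\end{gather}
\end{lem}

\begin{proof}
Let $N$ be free of rank $r$ and let $\lambda:N\rightarrow C$ be a nonzero
$A$-linear map. Order a basis $(e_j)$ of $N$ so that $|\lambda(e_1)|$ is
maximal. As $\theta$ is surjective, we may subtract multiples of $e_1$ from the
other $e_j$ to get $\lambda(e_j)=0$ for $j>1$. Then $\ker\lambda$ is free on
$\xi e_1,e_2,\ldots,e_r$. Now $(\Bp)^r/\Xi$ is a successive extension of copies
of $C$, so $\varphi^n(N_{n+1})=\varphi^n(N_n)\cap\Xi$ is obtained from
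$\varphi^n(N_n)$ by finitely many such steps. Since $N_0=A^r$, all $N_n$ are
free of rank $r$.

The module $N_1=A^r\cap\Xi$ spans $\Xi$ because it contains $\xi^hA^r$ and
$A[\frac1\pi]$ surjects onto $\Bp/\xi^h$. Finally let $x\in N_n$. Apply
$\varphi^i$ to $\mu_n^hx$ for any $i\geq0$, and to $\xi_{n-1}^h\varphi(x)$ and
$\xi^h\varphi^{-1}(x)$ for $0\leq i<n$. Each result is either a multiple of some
$\varphi^j(x)$ with $0\leq j<n$, or an element of $\xi^hA^r$. In both cases it
lies in $\Xi$, which gives \eqref{eq:cauchy} and \eqref{eq:frob}.
\end{proof}

\subsubsection{The limit over the ultrapower}\label{sub:limit}

With the notations of \ref{sub:ultra}, set $A'=W(\cO')$ and $A''=W(\cO'')$.
Since $W$ commutes with products, the maps $\cO^{\mathbb{N}}\rightarrow\cO'$ and
$(\cO')^{\mathbb{N}}\rightarrow\cO''$ give $\varphi$-equivariant ring
homomorphisms
\[
\mathrm{lim}':A^{\mathbb{N}}\rightarrow A'\quad\mbox{and}\quad
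\mathrm{lim}'':(A')^{\mathbb{N}}\rightarrow A''.
\]
They ignore any finite set of terms. By \eqref{eq:mu}, \emph{they send the
sequences $(\mu_n)$ and $(\xi_{n-1})$ to units.}

Write $N_n=g_nA^r$ with $g_0=1$, and define
\[
g\eqd\mathrm{lim}'(g_n)\in\Mat_r(A').
\]
Read the inclusions \eqref{eq:cauchy} as matrix identities, and apply
$\mathrm{lim}'$ in the variable $m$. For every $n$, we obtain
\begin{equation}\label{eq:XY}
g=g_nX_n\quad\mbox{and}\quad X_nY_n=\mu_n^h\quad\mbox{with}\quad
X_n,Y_n\in\Mat_r(A').
\end{equation}
The case $n=0$ shows that $g\in\GL_r(W(F'))$. In the same way, applying
$\mathrm{lim}'$ to \eqref{eq:frob} shows that
\begin{equation}\label{eq:G}
G\eqd g^{-1}\varphi(g)\quad\mbox{and}\quad\xi'^hG^{-1}\quad\mbox{belong to}\quad
\Mat_r(A').
\end{equation}
Finally, apply $\mathrm{lim}''$ to \eqref{eq:XY}. The constant sequence $g$ goes
to $i_1(g)$, the sequence $(g_n)$ goes to $i_2(g)$, and $(X_n)$ goes to an
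invertible matrix. Therefore
\begin{equation}\label{eq:V}
V\eqd i_1(g)^{-1}i_2(g)\in\GL_r(A'').
\end{equation}

\subsubsection{Integrality of the descent datum}

Let $p_1,p_2:F'\rightarrow F'\otimes_FF'$ be the two coprojections, and set
\[
\Gamma\eqd p_1(g)^{-1}p_2(g)\in\GL_r(W(F'\otimes_FF')),\quad\mbox{so that}\quad
\iota(\Gamma)=V.
\]

\begin{prop}\label{prop:integral}
The matrix $\Gamma$ belongs to $\GL_r(W(S))$.
\end{prop}

\begin{proof}
Let $G_0$ and $V_0$ be the images of $G$ and $V$ over $W(\FF')$ and $W(\FF'')$.
Since $\xi'$ maps to $\pi$, \eqref{eq:G} shows that $G_0$ is invertible over
$W(\FF')[\frac1\pi]$. The field $\FF'$ is algebraically closed, so (DM) provides
$H$, $b$ and $s$ with $G_0\varphi(H)=Hb$. Set
\[
Z\eqd i_1(H)^{-1}\,V_0\,i_2(H)\in\GL_r(W(\FF'')[\tfrac1\pi]).
\]
By definition, $\varphi(V)=i_1(G)^{-1}V\,i_2(G)$. Hence $\varphi(Z)=b^{-1}Zb$
and $\varphi^s(Z)=b^{-s}Zb^s$. Each entry $z$ of $Z$ thus satisfies
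$\varphi^s(z)=\pi^az$ for some $a\in\mathbb{Z}$. As $\varphi$ preserves the
$\pi$-adic valuation, either $z=0$ or $a=0$. So $\varphi^s(Z)=Z$, and $Z^{\pm1}$
has entries in $W(\FF_{q^s})[\frac1\pi]$.

Let $S_0$ be the image of $S$ in $\FF''$. This is a perfect ring which contains
$i_1(\FF')$ and $i_2(\FF')$, hence also $\FF_{q^s}$. So
$V_0=i_1(H)\,Z\,i_2(H)^{-1}$ and its inverse have entries in
$W(S_0)[\frac1\pi]$. By \eqref{eq:V} and \eqref{eq:sat}, these entries lie in
$W(S_0)$.

Let now $x$ be a digit of an entry of $\Gamma^{\pm1}$. We have just seen that
$\iota(x)\in\cO''$ has its residue in $S_0$. In other words,
$|\iota(x-y)|<1$ for some $y\in S$. By lemma~\ref{lem:small}, $x\in S$.
\end{proof}

\subsubsection{Descent}\label{sub:descent}

\begin{prop}\label{prop:descent}
We have $g=fu$ with $f\in\GL_r(W(F))$ and $u\in\GL_r(A')$.
\end{prop}

\begin{proof}
Fix $\ell\geq1$. The map $W_\ell(\cO)\rightarrow W_\ell(\cO')$ is faithfully
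flat, and its tensor powers are the rings
$W_\ell(\cO'\otimes_{\cO}\cdots\otimes_{\cO}\cO')$. Indeed, truncated Witt rings
of perfect algebras are flat over $\cO_E/\pi^\ell$, so both claims may be
checked modulo $\pi$. The same holds for $F\rightarrow F'$.

The matrix $\Gamma$ satisfies the cocycle condition over
$W(F'\otimes_FF'\otimes_FF')$, hence over its subring
$W(\cO'\otimes_{\cO}\cO'\otimes_{\cO}\cO')$. By proposition~\ref{prop:integral}
and (FD), there is a $u_\ell\in\GL_r(W_\ell(\cO'))$ with
$\Gamma\equiv p_1(u_\ell)^{-1}p_2(u_\ell)$ modulo $\pi^\ell$. Then
$f_\ell=gu_\ell^{-1}$ satisfies $p_1(f_\ell)=p_2(f_\ell)$, so it belongs to
$\GL_r(W_\ell(F))$.

Modulo $\pi^\ell$, the matrix $f_{\ell+1}^{-1}f_\ell=u_{\ell+1}u_\ell^{-1}$ lies
in $\GL_r(W_\ell(\cO))$, because $F\cap\cO'=\cO$. Multiplying $f_{\ell+1}$ on
the right by a lift of this matrix to $\GL_r(W_{\ell+1}(\cO))$, we make the
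$f_\ell$, and with them the $u_\ell$, compatible. Let $f$ and $u$ be their
limits.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:XY}, \eqref{eq:G} and proposition~\ref{prop:descent}, the matrices
\[
f^{-1}\varphi(f),\qquad\xi'^h\varphi(f)^{-1}f,\qquad g_1^{-1}f,\qquad
\mu_1^hf^{-1}g_1
\]
have entries in $A'\cap W(F)=A$. The first two show that $f$ satisfies
\eqref{eq:matrix}, so $M=fA^r$ is a BKF-module with $T=\cO_E^r$. The last two
show that $\mu_1^hN_1\subset M\subset N_1$. Since $\mu_1$ is a unit of $\Bp$ and
$N_1$ spans $\Xi$, we get $\HTT(M)=(T,\Xi)$.

Thus the $\otimes$-functor $\HTT$ is essentially surjective, and it is fully
faithful by proposition~\ref{prop:formula}. The second equivalence follows,
since $\HT_{\cO_E}^{B_{dR}}\otimes E\simeq\HT_E^{B_{dR}}$: every finite
dimensional $E$-vector space contains an $\cO_E$-lattice, and every linear map
has a nonzero multiple which respects given lattices.\qed

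\subsection{Application: the Fargues type}\label{sub:type}

\subsubsection{}

Fix a BKF-module $M$ of rank $r$ with image $(T,\Xi)$. We first recall the two
polygons of \cite{CP}. For a direct summand $T'$ of $T$ of rank $s$, set
$\Xi'=\Xi\cap(T'\otimes B_{dR})$ and define $d(T')\in\mathbb{Z}$ by
\[
\Lambda^s\Xi'=\Lambda^sT'\otimes\xi^{-d(T')}\Bp.
\]
The Fargues type $t$ of $(T\otimes E,\Xi)$ is the least concave function on
$[0,r]$ above the points $(\rank T',d(T'))$. It is the polygon written
$t_F(V,\Xi)$ or $t_F(\underline{\mathcal{E}})$ in \cite{CP}.

Normalize the valuation $v$ of $F$ by $v(\bar\mu)=1$. Let $U\subset T/\pi T$ be
a subspace of dimension $s$, and let $L\subset M/\pi M$ be an $\cO$-submodule
which spans $U\otimes F$. Taking determinants in a basis of $U$, set
\[
\deg L\eqd-\inf\left\{v(\det(x_1,\ldots,x_s)):x_i\in L\right\}.
\]
For a submodule $H\subset T/\pi^nT$ and $0\leq j<n$, set
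\[
L^j(H)\eqd\left\{\bar y:y\in M,\ \pi^jy\bmod\pi^n\in H\otimes W(F)\right\},
\qquad\deg H\eqd\sum_{j=0}^{n-1}\deg L^j(H).
\]
Let $t_{F,n}(M)$ be the least concave function on $[0,r]$ above the points
$\frac1n(\length H,\deg H)$, and let $t_{F,\infty}(M)$ be the limit of these
functions.

These are the functions of \cite[\S 2.4, \S 2.5]{CP}. Indeed by (L), the strict
subobjects of $M/\pi^nM$ are its intersections with the modules
$H\otimes W(F)$. The $L^j(H)$ are their graded pieces for the $\pi$-adic
filtration of $M/\pi^nM$. The degree of \emph{loc.\ cit.} is additive, and its
value on a lattice $\gamma\cO^s$ is
$-v(\det\gamma^{-1}\varphi(\gamma))/v(\bar\xi')=-v(\det\gamma)$.

\subsubsection{}

For a direct summand $T'$ and $m\geq1$, set $L(T',m)=L^0(T'/\pi^mT')$. This
module decreases with $m$, and it depends only on $T'$ modulo $\pi^m$.

\begin{lem}\label{lem:limitdeg}
The sequence $\deg L(T',m)$ is non-increasing, with limit $d(T')$.
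\end{lem}

\begin{proof}
Set $s=\rank T'$ and $d=d(T')$. By theorem~\ref{thm:main} and
proposition~\ref{prop:formula}, $(T',\Xi')$ comes from a BKF-module
$M'\subset M$, and $\Lambda^sM'=\Lambda^sT'\otimes\mu^{-d}A$. So $M'/\pi M'$ has
degree $d$. It is contained in $L(T',m)$, whence $\deg L(T',m)\geq d$.

Let $J\subset A$ be the ideal of $s\times s$ minors of the matrix $P$ of
$M'\rightarrow M$. This map splits over $A[\frac1\mu]$ by
proposition~\ref{prop:mero}, so $\mu^a\in J$ for some $a\geq0$. For $i\geq0$,
$\varphi^i(P)$ is a matrix of the split injection $\Xi'\rightarrow\Xi$ by
proposition~\ref{prop:formula}, so $J\not\subset\xi_iA$. As
$A[\frac1\pi]/\xi_i$ is a field, $\xi_i$ is invertible in $(A/J)[\frac1\pi]$.

Fix $k\geq0$. Since $\mu=\xi_0\cdots\xi_{k-1}\mu_k$, we find that
$\pi^e\mu_k^a\in J$ for some $e$. Cramer's rule gives an $A$-linear map
$\rho:M\rightarrow M'$ which equals $\pi^e\mu_k^a$ on $M'$. Let $m>e$. An
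element of $L(T',m)$ is the reduction of some $y=y'+\pi^mz\in M$, with
$y'\in M'\otimes W(F)$ and $z\in M\otimes W(F)$. By \eqref{eq:sat},
\[
\pi^{-e}\rho(y)=\mu_k^ay'+\pi^{m-e}\rho(z)\quad\mbox{belongs to}\quad M'.
\]
Thus $\bar\mu_k^aL(T',m)\subset M'/\pi M'$ and $\deg L(T',m)\leq d+saq^{-k}$.
Now let $k$ grow.
\end{proof}

\begin{prop}\label{prop:type}
The functions $t_{F,n}(M)$ converge uniformly to $t$. Thus $t_{F,\infty}(M)=t$
for every BKF-module $M$.
\end{prop}

\begin{proof}
For $H=T'/\pi^nT'$ we have $L^j(H)=L(T',n-j)$, so $\deg H\geq n\,d(T')$ by
lemma~\ref{lem:limitdeg}. Hence $t_{F,n}(M)\geq t$.

Fix $\varepsilon>0$. The direct summands of $T$ form a compact space. By
lemma~\ref{lem:limitdeg}, the conditions
\[
\deg L(T',m)\leq t(\rank T')+\varepsilon
\]
define an increasing open covering of this space. So a single $m$ works for all
$T'$. Since $T/\pi T$ is finite, there is also a $c\geq0$ with
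$\deg L(T',1)\leq t(\rank T')+c$ for all $T'$.

Any $H\subset T/\pi^nT$ is the image of $\bigoplus\pi^{n_i}\cO_Ee_i$ for a basis
$(e_i)$ of $T$ and integers $0\leq n_i\leq n$. For $0\leq j<n$, let $T_j$ be the
span of the $e_i$ with $n_i\leq j$, so that $\sum_j\rank T_j=\length H$. Then
$L^j(H)$ consists of the reductions of those $y\in M$ whose $e_i$-coordinate is
divisible by $\pi^{n_i-j}$ whenever $n_i>j$. It spans $(T_j/\pi T_j)\otimes F$
and lies in $L(T_j,1)$. It even lies in $L(T_j,m)$, unless $j<n_i<j+m$ for some
$i$, which happens for at most $rm$ values of $j$. By concavity of $t$,
\[
\deg H\leq\sum_{j=0}^{n-1}t(\rank T_j)+n\varepsilon+rmc
\leq n\,t\left(\tfrac1n\length H\right)+n\varepsilon+rmc.
\]
Therefore $t\leq t_{F,n}(M)\leq t+\varepsilon+rmc/n$ for every $n\geq1$.
\end{proof}

\end{document}
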